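\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\I}{\infty}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\LR}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Ground state dichotomy for Klein-Gordon-Zakharov]{A direct proof of the dichotomy below the ground state for the 3D radial Klein-Gordon-Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo, Nakanishi and Wang that radial solutions of the 3D Klein-Gordon-Zakharov system below the ground state energy either scatter or blow up in finite time. The proof needs no concentration-compactness and no small data theory, and it works for every sound speed.
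\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Klein-Gordon-Zakharov system
\begin{equation}\label{KGZ}
\begin{cases}\ddot u-\Delta u+u=nu,\\ \ddot n/\al^2-\Delta n=-\Delta u^2,\end{cases}
\qquad (u,\dot u,n,\dot n)|_{t=0}=(u_0,u_1,n_0,n_1),
\end{equation}
for real functions $u,n$ on $\R^{1+3}$, with sound speed $\al>0$. We work in the radial energy space
\[
\cH:=H^1_\rad(\R^3)\times L^2_\rad(\R^3)\times L^2_\rad(\R^3)\times\dot H^{-1}_\rad(\R^3).
\]
A solution on an interval $I$ means a distributional solution with $(u,\dot u,n,\dot n)\in C(I;\cH)$. With $D:=\sqrt{-\Delta}$, its energy is
\[
E=\int_{\R^3}\frac{u^2+|\na u|^2+\dot u^2}{2}+\frac{|D^{-1}\dot n|^2/\al^2+n^2}{4}-\frac{nu^2}{2}\,dx.
\]

The system is a model of Langmuir turbulence. Ozawa, Tsutaya and Tsutsumi \cite{OTT} solved its Cauchy problem in the energy space for $\al<1$. For $\al\ne1$ and radial data, Guo, Nakanishi and Wang proved scattering at small energy in \cite{GNW1}, and classified all solutions below the ground state in \cite{GNW}. As far as we know, theirs is the only earlier proof of that classification. It follows the scheme of Kenig and Merle \cite{KM}. It combines the small energy theorem, a normal form in frequency space, multilinear estimates in radially improved Strichartz spaces, a profile decomposition with stability theory, and a rigidity theorem based on a nonlocal virial identity.

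Dodson and Murphy \cite{DM} showed for the radial cubic NLS that a virial-Morawetz estimate and a scattering criterion can replace concentration-compactness. Guo and Shen \cite{GS} applied this idea to Klein-Gordon equations. Guo and Nakanishi \cite{GN4} applied it to the 4D Zakharov system, using normal forms and a Strichartz estimate with a wave potential. For the 3D Zakharov system they recently found monotone localized virial estimates \cite{GN3}, while the scattering proof there still uses normal forms and concentration-compactness.

To state the theorem, let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, and set
\begin{gather*}
J(f):=\int_{\R^3}\frac{f^2+|\na f|^2}{2}-\frac{f^4}{4}\,dx,\\
K_0(f):=\int_{\R^3}f^2+|\na f|^2-f^4\,dx,\qquad
K_2(f):=\int_{\R^3}|\na f|^2-\frac34f^4\,dx.
\end{gather*}

\begin{thm}\label{thm}
Let $\al>0$ and $i\in\{0,2\}$. Suppose that $(u_0,u_1,n_0,n_1)\in\cH$ has energy $E<J(Q)$.

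(a) If $K_i(u_0)\ge0$, then \eqref{KGZ} has a unique global solution, and it scatters. That is, there are solutions of $\ddot u_\pm-\Delta u_\pm+u_\pm=0$ and $\ddot n_\pm=\al^2\Delta n_\pm$ such that
\[
\|(u,\dot u,n,\dot n)(t)-(u_\pm,\dot u_\pm,n_\pm,\dot n_\pm)(t)\|_\cH\to0\qquad(t\to\pm\I).
\]

(b) If $K_i(u_0)<0$, then the maximal interval of existence is bounded, and $\|u(t)\|_{H^1}\to\I$ at both of its ends.
\end{thm}

\begin{rem}
For $\al\ne1$ this is \cite[Theorem 1.1]{GNW}. The case $\al=1$ is excluded there, and needs no separate treatment here.
\end{rem}

\begin{rem}
No result of \cite{GNW1,GNW} is used. Besides textbook inequalities, we only need the classical fact that $Q$ optimizes the embedding $H^1(\R^3)\subset L^4(\R^3)$.
\end{rem}

As in \cite{DM}, we apply a virial identity to the given solution, but we need no scattering criterion or bootstrap afterwards. After multiplication by $r=|x|$ the system is one-dimensional. In these variables a virial with a log-convex weight is bounded and monotone, which gives a weighted $L^2$ estimate over all time. That estimate and the one-dimensional dispersive inequality give $ru\in L^{80}_tL^\I_r$. By Young's inequality,
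\[
|u(t,r)|\le h(t)+C\rho(r),\qquad h\in L^1(dt),\quad\rho\in L^1(dr).
\]
Scattering then follows by pairing the solution with free solutions. For the Klein-Gordon component we also integrate by parts once in time, which is an elementary form of Shatah's normal form method \cite{Sha}.

Several ingredients have earlier sources. Localized virial identities for Zakharov systems go back to Merle \cite{Me}, and ours resembles the one-dimensional identity of Mart\'inez \cite{Ma}. Absorbing the localization error by a weighted radial Sobolev inequality is an idea of Ogawa and Tsutsumi \cite{OgT}; see also \cite{NS,GN3}. Describing the dichotomy by the $L^2$ norm of the wave component comes from \cite{GN4}. Shen \cite{Sh} combined Morawetz estimates with the one-dimensional reduction for radial defocusing wave equations.

\section{Virial and variational structures}

We write $\|\cdot\|_p$ and $\LR{\cdot,\cdot}$ for the $L^p$ norm and the $L^2$ inner product on $\R^3$. We put $L^p_r:=L^p((0,\I),dr)$, with no factor $r^2$ in the measure. Integrals in $dr$ are over $(0,\I)$ unless indicated otherwise.

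\subsection{Reduction to one dimension}
Define $\phi\in\dot H^1(\R^3)$ by $\dot n=\al\Delta\phi$. Then $\|\na\phi\|_2=\|D^{-1}\dot n\|_2/\al$, and the wave equation in \eqref{KGZ} becomes
\begin{equation}\label{phi}
\dot n=\al\Delta\phi,\qquad\dot\phi=\al(n-u^2).
\end{equation}
Regard $u,n,\phi$ as even functions of $r\in\R$, and let
\[
U:=ru,\qquad N:=rn,\qquad V:=(r\phi)_r.
\]
This identifies $\cH$ with the space of $(U,U_t,N,V)\in H^1(\R)\times L^2(\R)^3$ with $U,U_t,N$ odd and $V$ even. In particular, $\|\na u\|_2^2=4\pi\|U_r\|_{L^2_r}^2$ and $\|\na\phi\|_2^2=4\pi\|V\|_{L^2_r}^2$. The system \eqref{KGZ} is equivalent to
\begin{equation}\label{1D}
U_{tt}-U_{rr}+U=Nu,\qquad N_t=\al V_r,\qquad V_t=\al(N-Uu)_r.
\end{equation}
The function $Z:=N-V$ determines $N$ and $V$ by parity, and the last two equations amount to
\begin{equation}\label{Z}
(\partial_t+\al\partial_r)Z=\al(Uu)_r=\al u(2U_r-u).
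\end{equation}

If $f(r)=r^{-1}\int_0^rg$ and $\om>0$ is nonincreasing, then $|\om f|\le r^{-1}\int_0^r|\om g|$. So the Hardy and Cauchy-Schwarz inequalities give
\begin{equation}\label{Hardy}
\|\om f\|_{L^2_r}\le2\|\om g\|_{L^2_r},\qquad\|r^{1/2}\om f\|_{L^\I_r}\le\|\om g\|_{L^2_r}.
\end{equation}
This applies to $(f,g)=(u,U_r)$ and to $(f,g)=(\phi,V)$.

\begin{lem}\label{lem:local}
For any data in $\cH$ there is a unique maximal solution. Its energy is constant, and its $\cH$ norm tends to infinity at any finite end of the maximal interval.
\end{lem}

\begin{proof}
Let $I\ni0$ be a compact interval with $|I|\le1$. Let $X$ be the space of odd functions $W$ with $(W,W_t)\in C(I;H^1\times L^2)$ and $W/r\in L^2(I;L^\I_r)$. An odd finite energy solution of $W_{tt}=W_{rr}$ has the form $g(t+r)-g(t-r)$ with $g'\in L^2$. As observed in \cite{KlM}, $|W/r|$ is then at most twice the Hardy-Littlewood maximal function of $g'$ at $t$. We treat the mass term as a source. The maximal theorem, Duhamel's formula and the energy inequality give
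\[
\|W\|_X\lec\|(W,W_t)(0)\|_{H^1\times L^2}+\|W_{tt}-W_{rr}+W\|_{L^1_tL^2_r}.
\]
By H\"older and \eqref{Hardy},
\begin{equation}\label{bil}
\begin{split}
\|NW/r\|_{L^1_tL^2_r}&\lec|I|^{1/2}\|N\|_{L^\I_tL^2_r}\|W\|_X,\\
\|(W\widetilde W/r)_r\|_{L^1_tL^2_r}&\lec|I|^{1/2}\|W\|_X\|\widetilde W\|_X.
\end{split}
\end{equation}
The contraction principle now gives a unique solution $(U,Z)\in X\times C(I;L^2)$, with $|I|$ depending only on the norm of the data. This also gives the blow-up criterion.

For uniqueness in $C(I;\cH)$, take any solution in that class, with $I$ short. By \eqref{bil}, the linear equation $W_{tt}-W_{rr}+W=NW/r$ can be solved in $X$ with arbitrary data at any time in $I$. Multiplication by $N/r$ is a bounded symmetric form on odd $H^1$ functions, so $\int(W\widetilde W_t-W_t\widetilde W)dr$ is constant for any two odd solutions in the energy class. It follows that such solutions are determined by their data. Hence $U\in X$, where uniqueness is known.

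Finally, $Uu\in L^2_tH^1\cap H^1_tL^2$ on $I$, which justifies the identities
\begin{align*}
\frac{d}{dt}\int\frac{U_t^2+U_r^2+U^2}2\,dr&=\int NuU_t\,dr,\\
\frac{d}{dt}\int\frac{N^2+V^2}4\,dr&=-\frac\al2\int V(Uu)_r\,dr,\\
\frac{d}{dt}\int\frac{NUu}2\,dr&=\int NuU_t\,dr-\frac\al2\int V(Uu)_r\,dr.
\end{align*}
Subtracting the third from the sum of the first two gives $E'=0$.
\end{proof}

\subsection{Virial identity}
Call $\om:[0,\I)\to(0,\I)$ \emph{admissible} if it is smooth, bounded together with its derivatives, square integrable, and satisfies
\[
0\le-r\om'\le\om,\qquad(\log\om)''\ge0.
\]
For such a weight put $a(r):=\int_0^r\om^2$, so that $a'\le a/r$. Define
\begin{align*}
M_\om&:=-\int\Big(aU_tU_r+\frac{a'}2UU_t+\frac a{2\al}NV\Big)dr,\\
P_\om&:=\int\Big(|(\om U)_r|^2+\frac{\om^2}4(N^2+V^2)\Big)dr,\\
G&:=|U_r|+|u|+|N|+|V|+|\phi|.
\end{align*}
The formal choice $\om=1$ corresponds to the virial of \cite{GNW}. We have $a'|U|\le a|u|$ and $|\om U_r|\le|(\om U)_r|+|\om u|$, while $\|\om u\|_{L^2_r}\le2\|(\om U)_r\|_{L^2_r}$ by Hardy's inequality. Together with \eqref{Hardy}, these give
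\begin{equation}\label{MP}
|M_\om|\lec a(\I)\|(u,\dot u,n,\dot n)\|_\cH^2,\qquad\|\om G\|_{L^2_r}^2\lec P_\om,
\end{equation}
uniformly in $\om$.

\begin{lem}\label{lem:virial}
For every solution and every admissible $\om$,
\begin{equation}\label{virial}
M_\om'\ge P_\om-\int\frac ar|NUu|\,dr.
\end{equation}
\end{lem}

\begin{proof}
We use \eqref{1D} and integrate by parts. There are no boundary terms, since $a(0)=U(t,0)=0$. We obtain
\begin{align*}
-\frac d{dt}\int aU_tU_r\,dr&=\int\frac{a'}2(U_t^2+U_r^2-U^2)-aNuU_r\,dr,\\
-\frac d{dt}\int\frac{a'}2UU_t\,dr&=\int\frac{a'}2(U_r^2+U^2-U_t^2)-\frac{a'''}4U^2-\frac{a'}2NUu\,dr,\\
-\frac d{dt}\int\frac a{2\al}NV\,dr&=\int\frac{a'}4(N^2+V^2)+\frac a2N(Uu)_r\,dr.
\end{align*}
These are identities for linear equations whose sources $Nu$ and $(Uu)_r$ lie in $L^1_{t,\mathrm{loc}}L^2_r$. They are therefore justified by smoothing the data and the sources. Since $(Uu)_r=2uU_r-u^2$, the terms $aNuU_r$ cancel in the sum. Another integration by parts shows that
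\[
\int a'U_r^2-\frac{a'''}4U^2\,dr=\int|(\om U)_r|^2+\frac12(\om\om''-\om'^2)U^2\,dr.
\]
Therefore
\[
M_\om'=P_\om+\frac12\int\om^2(\log\om)''U^2\,dr-\frac12\int\Big(a'+\frac ar\Big)NUu\,dr,
\]
which implies \eqref{virial}.
\end{proof}

\subsection{Variational estimates}
Let $S:=\|Q\|_4^2$. The equation for $Q$ gives $\|Q\|_{H^1}^2=S^2$ and $J(Q)=S^2/4$. It is classical that $Q$ minimizes $\|f\|_{H^1}/\|f\|_4$ over $H^1(\R^3)\setminus\{0\}$ (see \cite{We}, and \cite{Co} for the uniqueness of $Q$). In other words, $S\|f\|_4^2\le\|f\|_{H^1}^2$. Applying this to $f(x/\mu^2)$, we get
\begin{equation}\label{Sob}
\mu S\|f\|_4^2\le\|\na f\|_2^2+\mu^4\|f\|_2^2\qquad(\mu>0).
\end{equation}
Put $\beta:=\|n\|_2/S$. Completing the square, and using \eqref{Sob} with $\mu=1$, we obtain respectively
\begin{align}
E&=J(u)+\tfrac14\|n-u^2\|_2^2+\tfrac12\|\dot u\|_2^2+\tfrac14\|\na\phi\|_2^2,\label{E1}\\
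E&\ge\tfrac12(1-\beta)\|u\|_{H^1}^2+\beta^2J(Q)+\tfrac12\|\dot u\|_2^2+\tfrac14\|\na\phi\|_2^2.\label{E2}
\end{align}

\begin{lem}\label{lem:sign}
For a solution with $E<J(Q)$, one of the following holds on the whole maximal interval:
\begin{enumerate}
\item[(i)] $\|n\|_2<S$, $\|u\|_4^2<S$, $K_0(u)\ge0$ and $K_2(u)\ge0$;
\item[(ii)] $\|n\|_2>S$, $\|u\|_4^2>S$, $K_0(u)<0$ and $K_2(u)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{E2}, no state with $E<J(Q)$ has $\|n\|_2=S$. So the sign of $\|n\|_2-S$ is constant in time. By \eqref{E1}, moving $n$ along the segment to $u^2$ does not increase the energy. Hence $\|u\|_4^2-S$ has the same sign.

It remains to find the signs of $K_0$ and $K_2$, and we may assume $u\ne0$. Write $\|u\|_4^2=\gamma S$, $\|\na u\|_2^2=AS^2$ and $\|u\|_2^2=BS^2$. From $J(u)<J(Q)$, and from \eqref{Sob} with $\mu=1$ and $\mu=\gamma$, we have
\[
\gamma\le A+B<\tfrac12(1+\gamma^2),\qquad\gamma^2\le(1-\gamma^4)A+\gamma^4(A+B).
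\]
Since $K_0(u)/S^2=A+B-\gamma^2$ and $K_2(u)/S^2=A-\frac34\gamma^2$, it follows that
\[
\gamma(1-\gamma)\le\frac{K_0(u)}{S^2}<\frac{1-\gamma^2}2,\qquad
(1-\gamma^4)\frac{K_2(u)}{S^2}>\frac{\gamma^2(1-\gamma^2)^2}4.
\]
Thus both functionals have the sign of $1-\gamma$.
\end{proof}

So parts (a) and (b) of Theorem \ref{thm} are the cases (i) and (ii), for either value of $i$.

\begin{cor}\label{cor:global}
In case (i), the solution is global and bounded in $\cH$, and $\beta(t)\le\beta_0$ for a constant $\beta_0\in(0,1)$.
\end{cor}

\begin{proof}
Since $\beta<1$, \eqref{E2} gives $\beta^2\le E/J(Q)<1$. Then \eqref{E2} bounds the $\cH$ norm, and Lemma \ref{lem:local} applies.
\end{proof}

The next lemma gives the positivity of the virial in a form that survives multiplication by a weight.

\begin{lem}\label{lem:coer}
In case (i) there is $\theta\in(0,1)$, independent of $t$, such that
\[
\int_{\R^3}|g|f^2\,dx\le\theta\Big(\|\na f\|_2^2+\frac14\|g\|_2^2\Big)
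\]
whenever $f\in H^1(\R^3)$, $\|f\|_2\le\|u(t)\|_2$ and $\|g\|_2\le\|n(t)\|_2$.
\end{lem}

\begin{proof}
We may assume $g\ne0$, so that $\beta>0$. By \eqref{Sob} with $\mu=\beta$ we have $\LR{n,u^2}\le\|\na u\|_2^2+\beta^4\|u\|_2^2$. Hence
\[
\tfrac14S^2>E\ge\tfrac12(1-\beta^4)\|u\|_2^2+\tfrac14\beta^2S^2,
\]
which gives $2(1+\beta^2)\|u\|_2^2\le S^2$. Consequently
\[
\|g\|_2^2\|f\|_2^2\le\|n\|_2^2\|u\|_2^2\le\frac{\theta^4S^4}4,\qquad\theta^4:=\frac{2\beta_0^2}{1+\beta_0^2}<1.
\]
Let $\mu:=\|g\|_2/(\theta S)$. Then $\mu^4\|f\|_2^2\le\|g\|_2^2/4$, and by \eqref{Sob},
\[
\int_{\R^3}|g|f^2\,dx\le\theta\mu S\|f\|_4^2\le\theta\big(\|\na f\|_2^2+\mu^4\|f\|_2^2\big).\qedhere
\]
\end{proof}

\section{Finite time blow up}

Here we prove Theorem \ref{thm} (b) by the concavity method \cite{Le,PS}. The functional is the one used in \cite{GNW}, after \cite{GZ,OT}. Lemma \ref{lem:sign} (ii) lets us run the argument in a single step, because it implies
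\[
L:=\|u\|_{H^1}^2+\tfrac12\|n\|_2^2>\tfrac32S^2=6J(Q),\qquad\|n-u^2\|_2\le\frac{\|n\|_2^2+\|u\|_{H^1}^2}S\le\frac{2L}S.
\]
Choose $\eta\in(0,1)$ with $\kappa:=6(1-\eta)J(Q)-6E>0$. Let $g$ be the Fourier restriction of $n_0$ to a ball around the origin, so small that $\|g\|_2\le\eta S/2$. Then $|\LR{g,n-u^2}|\le\eta L$.

Suppose that the solution exists for all $t\ge0$. Put
\[
\psi(t):=\Delta^{-1}(n_0-g)+\al\int_0^t\phi(s)\,ds\in\dot H^1,\qquad y(t):=\|u\|_2^2+\frac1{2\al^2}\|\na\psi\|_2^2.
\]
By \eqref{phi} we have $\Delta\psi=n-g$. Also $y'=2\LR{u,\dot u}+\al^{-1}\LR{\na\psi,\na\phi}$, and
\begin{align*}
y''&=2\|\dot u\|_2^2-2\|u\|_{H^1}^2+2\LR{n,u^2}+\|\na\phi\|_2^2-\LR{n-g,n-u^2}\\
&=5\|\dot u\|_2^2+\tfrac52\|\na\phi\|_2^2+L-6E+\LR{g,n-u^2}\\
&\ge5\big(\|\dot u\|_2^2+\tfrac12\|\na\phi\|_2^2\big)+\kappa.
\end{align*}
In particular $y\to\I$. By Cauchy-Schwarz, $(y')^2\le4y(\|\dot u\|_2^2+\frac12\|\na\phi\|_2^2)\le\frac45yy''$. So $y^{-1/4}$ is a positive concave function on $[0,\I)$ that tends to $0$, which is impossible.

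Negative times follow by time reversal. At both ends of the maximal interval the $\cH$ norm diverges by Lemma \ref{lem:local}, and then so does $\|u\|_{H^1}$ by \eqref{E1}. \qed

\section{Global space-time estimates}

From now on we fix a solution in case (i). Implicit constants may depend on this solution and on $\al$. By Corollary \ref{cor:global} and \eqref{Hardy}, for all $t\in\R$,
\begin{equation}\label{apriori}
\|G\|_{L^2_r}+\|(1+r)u\|_{L^2_r}+\|U_t\|_{L^2_r}+\|U\|_{L^\I_r}\lec1.
\end{equation}

\subsection{Morawetz estimate}
Define
\[
m(t):=\|(1+r)^{-3/4}G(t)\|_{L^2_r},\qquad\rho(r):=r^{-1/2}(1+r)^{-1/2-1/79}.
\]
Note that $m$ is bounded, and that $\rho\sim\min(r^{-1/2},r^{-80/79})$ belongs to $L^1_r$.

\begin{lem}\label{lem:Mor}
We have $m\in L^2(\R)$ and $\int_\R\int\rho\,G^2\,dr\,dt<\I$.
\end{lem}

\begin{proof}
{\bf Step 1:} A monotone virial.

Let $R\ge1$, $s:=r/R$ and $\om:=(1+s)^{-3/4}$. This weight is admissible, and $a(\I)=2R$. Lemma \ref{lem:coer} with $(f,g)=(\om u,\om n)$ reads
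\[
\int\om^3|NUu|\,dr\le\theta P_\om.
\]
Since $a/r\le\min(1,2/s)$ and $\om^3\ge\max(0,1-9s/4)$, we have
\[
a/r-\om^3\le3\min(s,1/s)\lec s^{1/2}\om^2.
\]
Hence, by \eqref{Hardy}, \eqref{MP} and \eqref{apriori},
\[
\int\Big(\frac ar-\om^3\Big)|NUu|\,dr\lec R^{-1/2}\|\om N\|_{L^2_r}\|U\|_{L^2_r}\|r^{1/2}\om u\|_{L^\I_r}\lec R^{-1/2}P_\om,
\]
uniformly in $R$. For a large fixed $R$, \eqref{virial} thus gives $M_\om'\ge\frac12(1-\theta)P_\om$. As $M_\om$ is bounded, $P_\om$ is integrable on $\R$. By \eqref{MP}, $m\in L^2(\R)$.

{\bf Step 2:} A stronger weight.

Now take $\om(r):=\rho(r+\varepsilon)^{1/2}$ with $\varepsilon>0$. This weight is admissible too, and $a\lec r^{1/2}(1+r)^{-1/2}$ uniformly in $\varepsilon$. By \eqref{Hardy} and \eqref{apriori},
\[
\int\frac ar|NUu|\,dr=\int a|N|u^2\,dr\lec
\Big\|\frac{r^{1/2}u}{(1+r)^{3/4}}\Big\|_{L^\I_r}\Big\|\frac N{(1+r)^{3/4}}\Big\|_{L^2_r}\|(1+r)u\|_{L^2_r}\lec m^2.
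\]
Integrating \eqref{virial} in time and using \eqref{MP}, we obtain
\[
\int_\R\int\rho(r+\varepsilon)G^2\,dr\,dt\lec1+\|m\|_{L^2}^2.
\]
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\subsection{Decay in time}
Since $|u|\le G$, we have the pointwise bound
\[
|u|G\le\big((1+r)^{-3/4}G\big)^{8/7}\big((1+r)|u|\big)^{6/7}.
\]
By H\"older and \eqref{apriori}, $\|uG\|_{L^1_r}\lec m^{8/7}$. Both $|Nu|$ and $|(Uu)_r|$ are at most $2|u|G$, and $\|Uu\|_{L^\I_r}\le\|(Uu)_r\|_{L^1_r}$. Since $m\in L^2\cap L^\I$, we conclude that
\begin{equation}\label{source}
Nu\in L^{7/4}_tL^1_r,\qquad Uu\in L^2_tL^\I_r.
\end{equation}
Because $7/4<2$, the one-dimensional decay rate $|t|^{-1/2}$ suffices to handle this source.

\begin{lem}\label{lem:disp}
If $(W,W_t)\in C(\R;H^1\times L^2)$ is odd and $W_{tt}-W_{rr}+W=F$, then
\[
\|W\|_{L^{80}_tL^\I_r}\lec\|(W,W_t)\|_{L^\I_t(H^1\times L^2)}+\|F\|_{L^{7/4}_tL^1_r}.
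\]
\end{lem}

\begin{proof}
Normalize the right side to be $1$, and let $\LR\partial:=(1-\partial_r^2)^{1/2}$ on $\R$. For $\sigma\ge2$,
\begin{equation}\label{disp}
\|\LR\partial^{-\sigma}e^{it\LR\partial}\|_{L^1(\R)\to L^\I(\R)}\lec\LR t^{-1/2}.
\end{equation}
Indeed, the phase $r\xi+t\LR\xi$ has second derivative $t\LR\xi^{-3}$. By van der Corput's lemma \cite[Ch.~VIII, \S1]{St}, the region $\LR\xi\sim2^j$ contributes at most $C2^{-\sigma j}\min(2^j,2^{3j/2}|t|^{-1/2})$ to the kernel. Summing over $j\ge0$ gives \eqref{disp}.

We have $\LR t^{-1/2}\in L^p(\R)$ for all $p>2$. By Young's inequality, convolution with it maps both $L^{16/15}$ and $L^{7/4}$ into $L^{16}$ (take $p=8$ and $p=112/55$). The first mapping and the $TT^*$ argument give
\[
\|\LR\partial^{-2}e^{it\LR\partial}f\|_{L^{16}_tL^\I}\lec\|f\|_{L^2}.
\]
This bounds the free part of $Y:=\LR\partial^{-2}W$, and the second mapping bounds its Duhamel integral. Thus $\|Y\|_{L^{16}_tL^\I}\lec1$. Finally $W=Y-Y_{rr}$, so the Gagliardo-Nirenberg inequality yields
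\[
\|W\|_{L^\I}\lec\|Y\|_{L^\I}^{1/5}\|Y\|_{H^3}^{4/5}\lec\|Y\|_{L^\I}^{1/5}.\qedhere
\]
\end{proof}

By \eqref{source}, the lemma applies to $U$. Moreover $t\mapsto U(t)$ is Lipschitz in $L^2$ and bounded in $H^1$, hence uniformly continuous in $L^\I$. Therefore
\begin{equation}\label{decay}
h(t):=\|U(t)\|_{L^\I_r}^{80}\in L^1(\R),\qquad\lim_{t\to\I}\|U(t)\|_{L^\I_r}=0.
\end{equation}

We use this through the following inequality. If $f$ is odd, $\|f\|_{H^1(\R)}\lec1$ and $\eta>0$, then
\begin{equation}\label{Young}
|f(r)|/r\le\eta\|f\|_{L^\I_r}^{80}+C_\eta\,\rho(r)\qquad(r>0).
\end{equation}
For $r\ge1$ this is Young's inequality with exponents $80$ and $80/79$. For $r\le1$ it follows from $|f(r)|\lec r^{1/2}$.

\begin{cor}\label{cor:tail}
There is a function $\varepsilon(T)$, tending to $0$ as $T\to\I$, such that for every $\Psi(t,r)$,
\[
\int_T^\I\!\!\int|uG\Psi|\,dr\,dt\le\varepsilon(T)\big(\|\Psi\|_{L^\I_tL^2_r}+\|\Psi\|_{L^\I_rL^2_t}\big).
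\]
\end{cor}

\begin{proof}
By \eqref{Young}, $|u|\lec h(t)+\rho(r)$. By Cauchy-Schwarz, the left side is at most a constant times
\[
\|h\|_{L^1(T,\I)}\|G\|_{L^\I_tL^2_r}\|\Psi\|_{L^\I_tL^2_r}
+\Big(\int_T^\I\!\!\int\rho\,G^2\,dr\,dt\Big)^{1/2}\|\rho\|_{L^1_r}^{1/2}\|\Psi\|_{L^\I_rL^2_t}.
\]
Now apply \eqref{decay} and Lemma \ref{lem:Mor}.
\end{proof}

\section{Scattering}

We now finish the proof of Theorem \ref{thm} (a). By time reversal it suffices to consider $t\to+\I$.

\subsection{The wave component}
Let $\|g\|_{L^2(\R)}\le1$ and $\Psi(t,r):=g(r-\al t)+g(-r-\al t)$. Both norms of $\Psi$ in Corollary \ref{cor:tail} are $O(1)$. By \eqref{Z}, for $T\le t_1\le t_2$,
\[
\Big|\Big[\int_\R Z(t,r+\al t)g(r)\,dr\Big]_{t_1}^{t_2}\Big|
=\al\Big|\int_{t_1}^{t_2}\!\!\int(Uu)_r\Psi\,dr\,dt\Big|\lec\varepsilon(T).
\]
Taking the supremum over $g$, we see that $Z(t,\cdot+\al t)$ converges in $L^2(\R)$ to some $Z_+$. Since $Z_+(r-\al t)$ corresponds to a free wave, $(n,\dot n)$ scatters in $L^2\times\dot H^{-1}$.

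As a consequence,
\begin{equation}\label{phidecay}
\lim_{t\to\I}\|\phi(t)\|_{L^2_r}=0.
\end{equation}
Indeed, the map $Z\mapsto\phi=-(2r)^{-1}\int_{-r}^rZ$ is bounded from $L^2(\R)$ to $L^2_r$ by \eqref{Hardy}. So it is enough to consider $Z=g(r-\al t)$ with $g\in C_c(\R)$. In that case $|\phi|\lec1/r$, and $\phi$ vanishes for $0<r<\al t-C$.

\subsection{The Klein-Gordon component}
Let $W$ be a real odd solution of $W_{tt}-W_{rr}+W=0$ with Schwartz data and $\|(W,W_t)(0)\|_{H^1\times L^2}\le1$. Put $w:=W/r$. All estimates below are uniform in $W$. We first record the standard smoothing estimates (cf.~\cite{KPV}).

\begin{lem}\label{lem:free}
$\|W_r\|_{L^\I_rL^2_t}+\|w\|_{L^2_tL^2_r}+\|W_t/(1+r)\|_{L^2_tL^2_r}\lec1$.
\end{lem}

\begin{proof}
Write $W=\sum_\pm\int_0^\I e^{\pm it\LR\xi}\sin(r\xi)c_\pm(\xi)\,d\xi$, where $\|\LR\xi c_\pm\|_{L^2}\lec1$. Plancherel's theorem in the variable $\tau=\LR\xi$ gives
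\[
\int_\R\Big|\int_0^\I e^{\pm it\LR\xi}b(\xi)\,d\xi\Big|^2dt=2\pi\int_0^\I|b(\xi)|^2\frac{\LR\xi}\xi\,d\xi.
\]
The first bound follows with $b=\xi\cos(r\xi)c_\pm$. For the other two, take $b=\sin(r\xi)c_\pm$ and $b=\LR\xi\sin(r\xi)c_\pm$, and use
\[
\int\frac{\sin^2(r\xi)}{r^2}\,dr\lec\xi,\qquad\int\frac{\sin^2(r\xi)}{(1+r)^2}\,dr\lec\frac\xi{\LR\xi}.\qedhere
\]
\end{proof}

Consider the energy inner product
\[
\Lambda(t):=\int(U_tW_t+U_rW_r+UW)\,dr,\qquad\text{for which}\quad\Lambda'=\int nUW_t\,dr.
\]
It suffices to prove that
\begin{equation}\label{Cauchy}
\sup_W\ \sup_{t_1,t_2\ge T}|\Lambda(t_2)-\Lambda(t_1)|\to0\qquad(T\to\I).
\end{equation}
Indeed, the free flow preserves this inner product, and Schwartz data are dense. So \eqref{Cauchy} says that $(U,U_t)(t)$, pulled back to time $0$ by the free flow, is Cauchy in $H^1\times L^2$.

Corollary \ref{cor:tail} does not apply directly to $\Lambda'$. Low frequencies travel slowly, so $W_t$ has no uniform bound in $L^\I_rL^2_t$. We therefore trade $W_t$ for $W_r$.

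{\bf Step 1:} Integration by parts in time.

Let $\Gamma:=UW_t-U_tW$. Then
\[
2UW_t=(UW)_t+\Gamma,\qquad\Gamma_t=(UW_r-U_rW)_r-NUw.
\]
Since $n=\phi_t/\al+u^2$ by \eqref{phi}, we get
\[
2\Lambda'=\int N(Uw)_t\,dr+\frac1\al\int\phi_t\Gamma\,dr+\int u^2\Gamma\,dr.
\]
Using $N_t=\al V_r$ in the first integral and $\phi_r=(V-\phi)/r$ in the second, we find
\begin{align*}
\int N(Uw)_t\,dr&=\frac d{dt}\int NUw\,dr+\al\int V\big(uW_r+(U_r-u)w\big)\,dr,\\
\int\phi_t\Gamma\,dr&=\frac d{dt}\int\phi\Gamma\,dr+\int(V-\phi)(uW_r-U_rw)+\phi NUw\,dr.
\end{align*}
These computations are valid at energy regularity. Since $w$ is a Schwartz function of $r$, the odd functions $Uw$, $\phi W=(r\phi)w$ and $\phi W_t=(r\phi)w_t$ belong to $C_tH^1\cap C^1_tL^2$. They are paired with $N$, $U_t$ and $U$, which belong to $C_tL^2\cap C^1_tH^{-1}$.

Set $B:=\int(NUw+\phi\Gamma/\al)\,dr$. As $U$ is bounded, we have shown that
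\begin{equation}\label{NF}
|(2\Lambda-B)'|\lec\int|uGW_r|\,dr+\int G^2|w|\,dr+\int u^2|\Gamma|\,dr.
\end{equation}

{\bf Step 2:} The boundary term.

The functions $N$, $w$ and $\Gamma$ are bounded in $L^\I_tL^2_r$. By \eqref{decay} and \eqref{phidecay},
\[
|B(t)|\lec\|U(t)\|_{L^\I_r}+\|\phi(t)\|_{L^2_r}\to0\qquad(t\to\I).
\]

{\bf Step 3:} The three integrals.

We integrate the right side of \eqref{NF} over $t>T$. The first term contributes $O(\varepsilon(T))$, by Corollary \ref{cor:tail} with $\Psi=W_r$ and Lemma \ref{lem:free}.

For the second term, Lemma \ref{lem:disp} with $F=0$ gives $\|W\|_{L^{80}_tL^\I_r}\lec1$. So \eqref{Young} with $f=W(t)$ yields
\[
\int_T^\I\!\!\int G^2|w|\,dr\,dt\lec\eta+C_\eta\int_T^\I\!\!\int\rho\,G^2\,dr\,dt.
\]
By Lemma \ref{lem:Mor}, this is arbitrarily small if we first take $\eta$ small and then $T$ large.

For the third term, write $u^2\Gamma=Uu\,(uW_t-U_tw)$. By \eqref{apriori},
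\[
\int u^2|\Gamma|\,dr\lec\|Uu\|_{L^\I_r}\big(\|W_t/(1+r)\|_{L^2_r}+\|w\|_{L^2_r}\big).
\]
By Lemma \ref{lem:free}, its integral over $t>T$ is $O(\|Uu\|_{L^2((T,\I);L^\I_r)})$. This tends to $0$ by \eqref{source}.

Steps 1--3 prove \eqref{Cauchy}. Hence $(u,\dot u)$ scatters in $H^1\times L^2$, and Theorem \ref{thm} follows. \qed

\end{document}
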